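\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\title{The Cardinality of Sumsets:\\ Different and Repeated Summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A,B_1,\dots,B_h$ be finite sets in a commutative group with $|A|=m$ and $|A+B_j|\le\alpha_jm$. We replace the asymptotic bound of Murphy, Palsson and Petridis on $|A+B_1+\dots+B_h|$ by an inequality that is attained exactly for infinitely many $m$, and we find the best leading constant for all $\alpha_j>1$. If the summands are repeated with multiplicities $k_1,\dots,k_r$ and the $\alpha_j$ are large, we show that the best constant is asymptotically theirs divided by $k_1!\cdots k_r!$. For large $\alpha$ this answers their question about $A+hB$. The key step is a sharp form of Pl\"unnecke's inequality: if $|A+B|\le\alpha|A|$, then $|hB|\le(1+o(1))\alpha^h|A|/h!$ as $\alpha\to\infty$.
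\end{abstract}

\section{Introduction}

Let $h\ge2$ and let $A,B_1,\dots,B_h$ be finite non-empty sets in a commutative group that satisfy
\begin{equation}\label{hyp}
|A|=m,\qquad |A+B_j|\le\alpha_jm\quad(1\le j\le h).
\end{equation}
We ask how large $A+B_1+\dots+B_h$ can be. Logarithms are natural, and we write
\[
S=B_1+\dots+B_h,\qquad P=\alpha_1\cdots\alpha_h,\qquad
c_h=\frac1h\Big(1-\frac1h\Big)^{h-1}=\max_{0\le u\le1}(1-u)u^{h-1}.
\]
The strongest earlier estimate is the following.

\begin{theorem}[Murphy--Palsson--Petridis, \cite{MPP}]\label{Existing}
If \eqref{hyp} holds, then
\[
|A+S|\le c_hP\big(m^{2-1/h}+O_h(m^{2-2/h})\big).
\]
\end{theorem}

Its leading term is shown in \cite{MPP} to be correct for infinitely many tuples $(\alpha_j)$, using examples in which the $B_j$ are all different. Much less is known when summands coincide. If all $B_j=B$ and all $\alpha_j=\alpha$, the sumset is $A+hB$, and Petridis \cite{P13} proved that the coefficient of $\alpha^hm^{2-1/h}$ is at most $e/(2h^2)$. His examples for large $\alpha$ give only $1/(h(h+1)^h)$. Closing this gap is posed as a problem in \cite{MPP}.

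We treat all cases in one framework. A \emph{pattern} is a partition $\Pi$ of $\{1,\dots,h\}$. If its classes have sizes $k_1,\dots,k_r$, put $\Pi!=k_1!\cdots k_r!$. A sequence of length $h$ \emph{follows} $\Pi$ if it is constant on every class. For $(\alpha_j)$ following $\Pi$, let $M_\Pi(m)$ be the largest value of $|A+S|$ subject to \eqref{hyp}, over all commutative groups and all $(B_j)$ following $\Pi$. When every class is a singleton the $B_j$ are unrestricted, and we write $M(m)$.

\begin{theorem}\label{Different}
\textup{(i)} Whenever $|A|=m$,
\[
|A+S|\le\Phi_h(m)\prod_{j=1}^h|A+B_j|,\qquad
\Phi_h(m)=\max_{N\in\{0,\dots,m-1\}}\frac{N+1}{\big((m-N)^{1-1/h}+N\big)^h}.
\]
For every $h$, equality is attained for infinitely many $m$.

\textup{(ii)} For all real $\alpha_1,\dots,\alpha_h>1$,
\[
\lim_{m\to\infty}\frac{M(m)}{m^{2-1/h}}=\prod_{j=1}^h\psi_h(\alpha_j),\qquad
\psi_h(\alpha)=\max_{1\le\beta\le\alpha}(\alpha-\beta)^{1/h}\beta^{1-1/h}.
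\]
\end{theorem}

Part (i) implies Theorem~\ref{Existing}; see \eqref{Phi}. In part (ii), $\psi_h(\alpha)$ equals $c_h^{1/h}\alpha$ for $\alpha\ge h/(h-1)$, and equals the smaller number $(\alpha-1)^{1/h}$ otherwise. So the leading constant of Theorem~\ref{Existing} is sharp exactly when every $\alpha_j\ge h/(h-1)$.

Our main result says that repetition divides the constant by $\Pi!$.

\begin{theorem}\label{Main}
Let $(\alpha_j)$ follow $\Pi$ and suppose that $\alpha=\min_j\alpha_j\ge4h$. Then, as $m\to\infty$,
\[
\Big(1-\frac{2h}{\alpha}\Big)^h-o(1)\ \le\ \frac{\Pi!\,M_\Pi(m)}{c_hP\,m^{2-1/h}}\ \le\ \exp\Big(\frac{6h^4\log h}{\log\alpha}\Big)+o(1).
\]
\end{theorem}

\begin{note}
Both bounds tend to $1$ as $\alpha\to\infty$. For large $\alpha$, and then large $m$, the maximum of $|A+hB|$ is therefore asymptotic to
\[
\frac{(1-1/h)^{h-1}}{h\cdot h!}\,\alpha^hm^{2-1/h}.
\]
Neither of the two earlier bounds has the right order in $h$.
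\end{note}

The factorial comes from an improvement of the Pl\"unnecke--Ruzsa inequality $|S|\le P|A|$. Petridis \cite{P13} suggested that the dependence on $h$ in Pl\"unnecke's bound should be improvable for large $\alpha$. We obtain the optimal improvement.

\begin{theorem}\label{Factorial}
Suppose that \eqref{hyp} holds and that $(B_j)$ and $(\alpha_j)$ follow $\Pi$. Let $\alpha>1$ satisfy $\alpha_j\ge\alpha$ for every $j$ that lies in a class of size at least two. Then
\[
|S|\le\exp\Big(\frac{8^h}{\log\alpha}\Big)\frac{P}{\Pi!}\,|A|.
\]
In particular, $|A+B|\le\alpha|A|$ implies $|hB|\le\exp(8^h/\log\alpha)\,\alpha^h|A|/h!$.
\end{theorem}

The constant $1/\Pi!$ is optimal: take $A=\{0\}$ and give different classes disjoint sets of free generators.

Theorem~\ref{Main} is asymptotically exact once $\log\alpha$ is much larger than $h^4\log h$. No such formula can hold for all $\alpha$. At $\alpha=1+1/h$, an example in \cite{P13} has $|A+hB|\ge(1+o(1))h^{-2}m^{2-1/h}$, so the order $h^{-2}$ is right if one insists on uniformity in $\alpha$. Moreover, the formula fails by an exponential factor when $\log\alpha$ is a small multiple of $h$.

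\begin{example}\label{Small}
Let $\Pi$ have one class, let all $\alpha_j=\alpha$, and suppose that $4\le\alpha\le e^h$. Then
\[
\liminf_{m\to\infty}\frac{M_\Pi(m)}{m^{2-1/h}}\ge\Big(\frac{\alpha}{3e^6\log\alpha}\Big)^h.
\]
\end{example}

Even for fixed $\alpha$, however, the factor $h^{-2}$ can be replaced by one that decays faster than any power of $h$.

\begin{corollary}\label{Fixed}
Let $\alpha>1$ and let $h$ be large enough in terms of $\alpha$. If $|A|=m$ and $|A+B|\le\alpha m$, then
$|A+hB|\le h^{-\frac14\log\log h}\,\alpha^hm^{2-1/h}$.
\end{corollary}

We have not determined the constant for repeated summands when $\alpha$ is bounded. In particular, for fixed $\alpha$ and large $h$ a gap remains between Example~\ref{Small} and Corollary~\ref{Fixed}.

Section~\ref{History} reviews the earlier methods that we use. The upper bounds in Theorems~\ref{Different} and~\ref{Main} are proved in Sections~\ref{SecDifferent} and~\ref{SecMain}, and all lower bounds in Section~\ref{Examples}. Two estimates, Lemma~\ref{Restricted} and Proposition~\ref{Key}, are deferred to Section~\ref{Entropy}, where the entropy argument is developed.

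\section{Earlier bounds}\label{History}

The exponent $2-1/h$ comes from combining two inequalities. The first extends a theorem of Pl\"unnecke \cite{Pl}.

\begin{theorem}[Ruzsa, \cite{R89}]\label{Ruzsa}
If \eqref{hyp} holds, then $|S|\le Pm$.
\end{theorem}

\begin{theorem}[Balister--Bollob\'as, \cite{BB}]\label{BalBol}
If \eqref{hyp} holds, then $|A+S|\le P^{1/h}m|S|^{1-1/h}$.
\end{theorem}

The smaller constants in \cite{P13,MPP} are obtained by refining Ruzsa's division of $A$ into a slowly growing and a quickly growing part \cite{R07}. We follow this plan, but choose the parts by their growth under $S$ instead of under the individual $B_j$. The treatment of the quickly growing part by ordering its elements comes from \cite{GMR,BB,P13}, and the use of binomial coefficients there from \cite{P13}. Our examples build on those in \cite{R07,P13,MPP}.

For repeated summands the obstacle is Theorem~\ref{Ruzsa}, which does not notice that summands coincide. Eliahou and Mazumdar \cite{EM} sharpened the inequalities between the different $|iB|$. Han and Zhong \cite{HZ} treated $A=B\subseteq\mathbb Z$ with $\alpha$ fixed and $h$ large. Neither setting is the one needed here.

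Our proof of Theorem~\ref{Factorial} borrows two tools. One is Petridis's lemma on minimal subsets \cite{P12}. The other is the recent proof of Theorem~\ref{Ruzsa} by Nair, Namayandeh and Zhu \cite{NNZ}, which takes a coupling of maximal entropy and resamples it. There are two new steps. First, if $S$ is nearly extremal, then the coupling is within bounded entropy of an independent one (Lemma~\ref{Deficit}). Second, for such a coupling one can usually tell which of several equal summands has been resampled (Lemma~\ref{Gain}). This information is worth $\log\Pi!$.

\section{Proof of Theorem~\ref{Different}}\label{SecDifferent}

We need a version of Theorem~\ref{Ruzsa} with a part of the sumset removed. It can be deduced from the inequality for square commutative graphs in \cite{MPP}; a short direct proof is in Section~\ref{Resampling}.

\begin{lemma}\label{Restricted}
Let $X\ne\emptyset$ and $E$ be finite sets. Suppose that the minimum $\rho$ of $|(Z+S)\setminus(E+S)|/|Z|$ over non-empty $Z\subseteq X$ is attained at $Z=X$. Then
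\[
\rho\le\prod_{j=1}^h\frac{|(X+B_j)\setminus(E+B_j)|}{|X|}.
\]
\end{lemma}

Iterating the lemma assigns a rate of growth to each element of $A$.

\begin{proposition}\label{Rates}
There are an ordering $a_1,\dots,a_m$ of $A$ and numbers $0<t_1\le\dots\le t_m$ such that:
\begin{itemize}
\item[(a)] $\sum_it_i\le\prod_j|A+B_j|^{1/h}$;
\item[(b)] $|\{a_i:t_i\le\tau\}+S|=\sum_{t_i\le\tau}t_i^h$ for every $\tau$;
\item[(c)] $t_m^h\le nt_1^h$, where $n$ is the number of $i$ with $t_i=t_1$.
\end{itemize}
\end{proposition}

\begin{proof}
Partition $A$ into sets $X_1,X_2,\dots$ as follows. With $E_k=X_1\cup\dots\cup X_{k-1}$, let $X_k$ minimise $|(Z+S)\setminus(E_k+S)|/|Z|$ over non-empty $Z\subseteq A\setminus E_k$, and let $\rho_k$ be the minimum. Clearly $\rho_1\ge1$. Testing $Z=X_k\cup X_{k+1}$ at step $k$ gives
\[
\rho_k(|X_k|+|X_{k+1}|)\le\rho_k|X_k|+\rho_{k+1}|X_{k+1}|,
\]
so $\rho_k\le\rho_{k+1}$. List the parts in order and put $t_i=\rho_k^{1/h}$ for $a_i\in X_k$.

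Then (b) holds by construction, and (c) holds because $\rho_k\le|S|\le|X_1+S|=\rho_1|X_1|$. Finally, Lemma~\ref{Restricted} and H\"older's inequality give
\[
\sum_k|X_k|\rho_k^{1/h}\le\sum_k\prod_j|(X_k+B_j)\setminus(E_k+B_j)|^{1/h}\le\prod_j|A+B_j|^{1/h}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{Different}(i)]
By (a) and (b), it is enough to show that
\[
R(t):=\frac{\sum_it_i^h}{(\sum_it_i)^h}\le\Phi_h(m).
\]
Rescale so that $t_1=1$. By (c), the vector $t$ lies in the box whose first $n$ coordinates are $1$ and whose other coordinates range over $[1,n^{1/h}]$.

In the positive orthant the sets $\{R\le\lambda\}=\{\|t\|_h\le\lambda^{1/h}\sum_it_i\}$ are convex. So $R$ attains its maximum on a box at a vertex, and on a segment at an endpoint. A vertex of our box has $N$ coordinates equal to $n^{1/h}$ and $m-N\ge n$ coordinates equal to $1$. It lies on the segment along which those $N$ coordinates move together from $1$ to $(m-N)^{1/h}$. At the two endpoints $R$ equals
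\[
m^{1-h}\qquad\text{and}\qquad\frac{N+1}{((m-N)^{1-1/h}+N)^h},
\]
and both are at most $\Phi_h(m)$.
\end{proof}

To evaluate $\Phi_h(m)$, put $\gamma=1-1/h$ and $N=\nu m^\gamma$. Since $(m-N)^\gamma\ge m^\gamma(1-N/m)$,
\[
(1-m^{-1/h})(1+\nu)m^\gamma\le(m-N)^\gamma+N\le(1+\nu)m^\gamma.
\]
The function $\nu/(1+\nu)^h$ has its unique maximum $c_h$ at $\nu=1/(h-1)$. Hence
\begin{equation}\label{Phi}
m^h\Phi_h(m)=\big(c_h+O_h(m^{-1/h})\big)m^{2-1/h},
\end{equation}
and every maximising $N$ is asymptotic to $m^\gamma/(h-1)$.

The next lemma is used for part (ii) and again for Theorem~\ref{Main}.

\begin{lemma}\label{Split}
Assume \eqref{hyp} and let $0<\varepsilon<1$. There are $X\subseteq A$ with $|X|\ge(1-\varepsilon)m$ and sets $B_j^a\subseteq B_j$ for $a\in A\setminus X$, with $B_i^a=B_j^a$ whenever $B_i=B_j$, such that
\begin{equation}\label{split}
|A+S|\le\varepsilon^{-h}Pm+\sum_{a\in A\setminus X}|B_1^a+\dots+B_h^a|.
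\end{equation}
Moreover, if $\alpha_j'=\alpha_j/(1-\varepsilon)$ and $\beta_j=|X+B_j|/|X|$, then $1\le\beta_j\le\alpha_j'$ and
\begin{equation}\label{budget}
\sum_{a\in A\setminus X}|B_j^a|\le(\alpha_j'-\beta_j)m.
\end{equation}
\end{lemma}

\begin{proof}
Let $X=\{a_i:t_i\le P^{1/h}/\varepsilon\}$. Proposition~\ref{Rates} gives $|X|\ge(1-\varepsilon)m$ and $|X+S|\le\varepsilon^{-h}Pm$. For $a=a_i\notin X$ put
\[
B_j^a=\{b\in B_j:a+b\notin\{a_1,\dots,a_{i-1}\}+B_j\}.
\]
If $a_i+b_1+\dots+b_h$ is not in $\{a_1,\dots,a_{i-1}\}+S$, then $b_j\in B_j^{a_i}$ for every $j$. This proves \eqref{split}. The rest follows from $\sum_a|B_j^a|=|A+B_j|-|X+B_j|$ and $|A+B_j|\le\alpha_j'|X|$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{Different}(ii)]
The size of $B_1^a+\dots+B_h^a$ is at most $\prod_j|B_j^a|$. By Theorem~\ref{Ruzsa} applied to $X$, it is also at most $m\prod_j\beta_j$. Take the geometric mean of these bounds with weights $1/h$ and $1-1/h$, and sum over $a$. By H\"older's inequality and \eqref{budget},
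\[
\sum_a|B_1^a+\dots+B_h^a|\le m^{2-1/h}\prod_j(\alpha_j'-\beta_j)^{1/h}\beta_j^{1-1/h}\le m^{2-1/h}\prod_j\psi_h(\alpha_j').
\]
Insert this in \eqref{split}, let $m\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem~\ref{Main}}\label{SecMain}

The following statement, proved in Section~\ref{Entropy}, is slightly stronger than Theorem~\ref{Factorial}.

\begin{proposition}\label{Key}
Under the hypotheses of Theorem~\ref{Factorial}, put $L=2h\log h$ and
\[
\Delta=\min\Big\{2^hL,\ L+\log\frac{|B_1|\cdots|B_h|}{|S|}\Big\}.
\]
Then $|S|\le\exp(h^2\Delta/\log\alpha)\,P|A|/\Pi!$.
\end{proposition}

Theorem~\ref{Factorial} follows because $2h^3\log h\le4^h$ for $h\ge2$. The second term in the minimum is what gives the polynomial dependence on $h$ in Theorem~\ref{Main}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{Main}]
Apply Lemma~\ref{Split} and put
\[
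g=\Pi!,\qquad\lambda_j=\max\{\beta_j,\alpha_j'/4\},\qquad Q=m\prod_j\lambda_j,\qquad\delta=\frac{6h^4\log h}{\log\alpha}.
\]
The sequence $(\lambda_j)$ follows $\Pi$. We claim that if subsets $C_j\subseteq B_j$ follow $\Pi$, then $C=C_1+\dots+C_h$ satisfies
\begin{equation}\label{claim}
|C|\le\frac{e^\delta}{g}\,Q^{1-1/h}\prod_j(|C_j|+h)^{1/h}.
\end{equation}
We may assume that the $C_j$ are non-empty. Note that $|X+C_j|\le\lambda_j|X|$.

Suppose first that $|C|\le g^{-h}\prod_j|C_j|$. Theorem~\ref{Ruzsa} gives $|C|\le Q$, and the geometric mean of the two bounds, with weights $1/h$ and $1-1/h$, gives \eqref{claim}.

Otherwise apply Proposition~\ref{Key} to $X$ and the $C_j$. In this case $\Delta\le L+h\log g\le2h^2\log h$. Also $\log\lambda_j\ge\log(\alpha/4)\ge\frac13\log\alpha$, because $\alpha\ge8$. Therefore $|C|\le e^\delta Q/g$. On the other hand, a class of size $k$ with common set $C_j$ contributes at most $\binom{|C_j|+k-1}{k}\le(|C_j|+h)^k/k!$ sums, so $|C|\le g^{-1}\prod_j(|C_j|+h)$. The same geometric mean gives \eqref{claim}.

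Now take $C_j=B_j^a$ and sum over the at most $\varepsilon m$ elements of $A\setminus X$. By H\"older's inequality and \eqref{budget},
\[
\sum_a|B_1^a+\dots+B_h^a|\le\frac{e^\delta}{g}\,m^{2-1/h}\prod_j\Big((\alpha_j'-\beta_j+h\varepsilon)\lambda_j^{h-1}\Big)^{1/h}.
\]
We have $(\alpha_j'-\beta_j)\lambda_j^{h-1}\le c_h(\alpha_j')^h$. If $\lambda_j=\beta_j$ this is the definition of $c_h$, and otherwise it follows from $4^{1-h}\le2^{-h}\le c_h$. Since $\lambda_j\le\alpha_j'$, the product over $j$ is at most $(c_h+h\varepsilon)(1-\varepsilon)^{-h}P$. Insert this in \eqref{split}, let $m\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Fixed}]
Lemma~\ref{Minimal} below, with one summand, gives a non-empty $X\subseteq A$ with $|X+iB|\le\alpha^i|X|$ for all $i\ge0$, where $0B=\{0\}$. Let $p=\lfloor\frac13\log h\rfloor$ and write $h=pk+r$ with $0\le r<p$. Apply Theorem~\ref{Factorial} to $X$, with $p$ copies of $kB$ and one copy of $rB$. Since $8^p\le h^{0.7}$, for large $h$ we get
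\[
|hB|\le\exp\Big(\frac{8^{p+1}}{k\log\alpha}\Big)\frac{\alpha^hm}{p!}\le\frac{2\alpha^hm}{p!}.
\]
Theorem~\ref{BalBol} gives $|A+hB|\le(2/p!)^{1-1/h}\alpha^hm^{2-1/h}$, and $\log p!\sim\frac13\log h\log\log h$.
\end{proof}

\section{Examples}\label{Examples}

We begin with equality in Theorem~\ref{Different}(i). Work in $\mathbb Z_a^h\times\mathbb Z$, let $B_j$ be the $j$th coordinate subgroup of $\mathbb Z_a^h$, and let
\[
A=(\mathbb Z_a^h\times\{0\})\cup\{(0,1),\dots,(0,N)\}.
\]
Then $m=a^h+N$, $|A+B_j|=a^h+Na$ and $|A+S|=(N+1)a^h$. So equality holds provided that $N$ is a maximiser in the definition of $\Phi_h(m)$.

Let $N(m)$ be the largest maximiser. We must show that $m-N(m)$ is an $h$th power for infinitely many $m$. Put $u(m,N)=(m-N)^{1-1/h}+N$ and $n=m-N$. Then
\[
\frac{\partial^2\log u}{\partial m\,\partial N}=\frac{(1-1/h)n^{-1/h}}{u^2}\Big(n^{-1/h}+\frac{N}{hn}-1\Big),
\]
which is negative when $m$ is large and $N\le m/2$. In that range $u(m,N)/u(m+1,N)$ increases with $N$. As $N(m)=o(m)$, it follows that $N(m+1)\ge N(m)$ for large $m$. Thus $m-N(m)$ tends to infinity and eventually rises by at most $1$ at each step. It therefore takes every sufficiently large integer value, as required.

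The other examples use a common construction.

\begin{lemma}\label{Pad}
Suppose that for every large $m$ there are sets $X,B_1,\dots,B_h$, with $(B_j)$ following $\Pi$, such that
\[
|X|\ge m,\quad|X+B_j|\le(\beta_j+o(1))m,\quad|B_j|\le(\ell_j+o(1))m^{1/h},\quad|S|\ge(\sigma-o(1))m,
\]
where $\beta_j<\alpha_j$. Then
\[
\liminf_{m\to\infty}\frac{M_\Pi(m)}{m^{2-1/h}}\ge\sigma\min_j\frac{\alpha_j-\beta_j}{\ell_j}.
\]
\end{lemma}

\begin{proof}
Take $\nu>0$ smaller than the minimum, and let $N=\lfloor\nu m^{1-1/h}\rfloor$. In the product of the ambient group with $\mathbb Z$, let $A$ consist of $m-N$ points of $X\times\{0\}$ and the points $(0,1),\dots,(0,N)$. For large $m$ we have $|A+B_j|\le|X+B_j|+N|B_j|\le\alpha_jm$, while $|A+S|\ge N|S|$.
\end{proof}

\begin{proof}[The lower bound in Theorem~\ref{Different}(ii)]
Let $\beta_j\in[1,\alpha_j)$ attain $\psi_h(\alpha_j)$. Put
\[
\nu=\prod_j\Big(\frac{\alpha_j-\beta_j}{\beta_j}\Big)^{1/h},\qquad\ell_j=\frac{\alpha_j-\beta_j}{\nu},
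\]
so that $\prod_j\ell_j=\prod_j\beta_j$. Work in the direct product of cyclic groups $B_j$ of orders $\lceil\ell_jm^{1/h}\rceil$. Let $X=\prod_jX_j$, where $X_j\subseteq B_j$ has $\lceil\ell_jm^{1/h}/\beta_j\rceil$ elements. Lemma~\ref{Pad} applies with $\sigma=\prod_j\beta_j$ and gives the bound $\sigma\nu=\prod_j\psi_h(\alpha_j)$.
\end{proof}

For repeated summands we use lines in general position. Let $q$ be a large prime and let $T\subseteq\mathbb F_q$ be a set whose size does not depend on $q$. For $t\in T$ let $L_t\subseteq\mathbb F_q^h$ be the line spanned by $(1,t,\dots,t^{h-1})$. Any $h$ distinct such lines have sum $\mathbb F_q^h$. Let $(e_t)$ be the standard basis of $\mathbb Z^T$, and for $U\subseteq T$ put
\[
B(U)=\bigcup_{t\in U}L_t\times\{e_t\}\subseteq\mathbb F_q^h\times\mathbb Z^T.
\]

\begin{proof}[The lower bound in Theorem~\ref{Main}]
Let $q$ be the least prime with $q^h\ge m$, so that $q\sim m^{1/h}$. Give the $i$th class of $\Pi$ its own set $T_i$ of size $n_i=\lfloor(1-1/h)\alpha_j\rfloor$, where $j$ is any member of that class, and let $T$ be the disjoint union of the $T_i$. Take $B_j=B(T_i)$ and $X=\mathbb F_q^h\times\{0\}$.

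Lemma~\ref{Pad} applies with $\beta_j=\ell_j=n_i$ and $\sigma=\prod_i\binom{n_i}{k_i}$. We have $(\alpha_j-n_i)/n_i\ge1/(h-1)$ and $n_i-k_i+1\ge(1-1/h)\alpha_j(1-2h/\alpha)$. The resulting bound is therefore at least
\[
\frac{(1-1/h)^h}{h-1}\cdot\frac{P}{\Pi!}\Big(1-\frac{2h}{\alpha}\Big)^h=\frac{c_hP}{\Pi!}\Big(1-\frac{2h}{\alpha}\Big)^h.\qedhere
\]
\end{proof}

The same sets show that for $h\ge3$ the factor $1/h!$ in Theorem~\ref{Factorial} is optimal even when $A=B$. Indeed, if $|T|=n$ and $A=(\mathbb F_q^h\times\{0\})\cup B(T)$, then $|A+A|\le(n+1+o(1))|A|$ and $|hA|\ge(\binom nh-o(1))|A|$ as $q\to\infty$.

\begin{proof}[Construction of Example~\ref{Small}]
Let $n=\lceil h/\log\alpha\rceil\le2h/\log\alpha$ and $|T|=d=\lfloor\alpha/2\rfloor n$. Then $d\ge h$. Let $W$ be the $n$-fold sumset of $\{e_t:t\in T\}$, so that $|W|=\binom{d+n-1}{n}$. Take $B=B(T)$ and $X=\mathbb F_q^h\times W$, where $q$ is the least prime with $|W|q^h\ge m$.

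Lemma~\ref{Pad} applies with
\[
\beta_j=\frac{d+n}{n+1}\le\alpha-1,\qquad\ell_j=d,\qquad\sigma=\frac1{|W|}\binom dh.
\]
It remains to note that
\[
\binom dh\ge\Big(\frac dh\Big)^h\ge\Big(\frac{\alpha}{3\log\alpha}\Big)^h,\qquad|W|\le(e\alpha)^n\le e^{4h},\qquad d\le he^h\le e^{2h}.\qedhere
\]
\end{proof}

\section{Entropy}\label{Entropy}

In this section we prove Lemma~\ref{Restricted} and Proposition~\ref{Key}. We write $H$ for Shannon entropy and $I$ for mutual information.

Besides the usual identities we need one standard fact. Suppose that $u$ has law $\mu$, that $F(v)$ is a set determined by another random variable $v$, and that always $\mu(F(v))\le\eta$. If $\theta=\mathbb P(u\in F(v))$, then
\begin{equation}\label{Fano}
I(u;v)\ge\theta\log(1/\eta)-H_2(\theta),
\end{equation}
where $H_2\le\log2$ is the binary entropy function. To see this, compare the joint law of $(u,v)$ with the product of its marginals, and apply the data processing inequality to the indicator of $\{u\in F(v)\}$.

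\subsection{Resampling}\label{Resampling}

Fix a finite set $X$. A \emph{configuration} is a random tuple $(x,b)=(x,b_1,\dots,b_h)$ with $x\in X$ and $b_j\in B_j$. We write
\[
y_j=x+b_j,\qquad z=x+b_1+\dots+b_h.
\]
Since $(b_j,y_j)$ and $(x,b_j)$ determine each other,
\begin{equation}\label{identity}
H(b_j\mid x)-H(b_j\mid y_j)=H(y_j)-H(x).
\end{equation}

Two configurations are \emph{equivalent} if each of the variables $x,b_1,\dots,b_h,z$ has the same law in both. The laws in an equivalence class form a compact convex set. By strict concavity exactly one of them maximises $H(x,b)$, and we call it \emph{maximal}.

To \emph{resample at $j$}, draw a pair $(x',c)$ from the conditional law of $(x,b_j)$ given $y_j$, and substitute it for $(x,b_j)$. Given $y_j$, the new pair is to be independent of all variables defined so far. Resampling preserves the law of the pair and the values of $y_j$, $z$ and the other $b_i$. It therefore produces an equivalent configuration.

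The next lemma is the argument of \cite{NNZ}, arranged so that the slack is visible.

\begin{lemma}\label{Stable}
The law of a maximal configuration is unchanged by resampling. Moreover, the numbers
\[
G_j=H(b_j\mid z,b_{j+1},\dots,b_h)-H(b_j\mid y_j)
\]
are non-negative, and
\begin{equation}\label{core}
H(z)\le H(x)+\sum_j\big(H(y_j)-H(x)\big)-\sum_jG_j.
\end{equation}
\end{lemma}

\begin{proof}
After resampling at $j$ the entropy is $H(y_j,(b_i)_{i\ne j})+H(b_j\mid y_j)$, which is at least $H(x,b)$. By uniqueness, the law is unchanged.

Put $v=(z,b_{j+1},\dots,b_h)$. It follows that $(c,v)$ and $(b_j,v)$ have the same law. As $v$ is a function of $(x,b)$,
\[
H(b_j\mid v)=H(c\mid v)\ge H(c\mid x,b)=H(b_j\mid y_j).
\]
So $G_j\ge0$. Finally, the chain rule gives
\[
H(z)=H(x,b)-H(b\mid z)\le H(x)+\sum_jH(b_j\mid x)-\sum_j\big(H(b_j\mid y_j)+G_j\big),
\]
and \eqref{identity} turns this into \eqref{core}.
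\end{proof}

\begin{proof}[Proof of Lemma~\ref{Restricted}]
We may assume that $\rho>0$. Let $V=(X+S)\setminus(E+S)$. By hypothesis, $|(Z+S)\cap V|/|V|\ge|Z|/|X|$ for every $Z\subseteq X$. The fractional form of Hall's theorem then gives a coupling of a uniform $x\in X$ and a uniform $z\in V$ with $z-x\in S$.

Choose a representation of $z-x$ to obtain a configuration, and pass to the maximal one equivalent to it. Since $z\notin E+S$, we have $y_j\in(X+B_j)\setminus(E+B_j)$. As $H(z)-H(x)=\log\rho$, the lemma follows from \eqref{core}.
\end{proof}

\subsection{The gain from repeated summands}

The \emph{deficit} of a configuration is
\[
D=H(x)+\sum_jH(b_j)-H(x,b).
\]
It is at least the mutual information between any one coordinate and all the others. Within an equivalence class, the maximal configuration has the smallest deficit.

Let $\mu_j$ be the law of $b_j$. Let $r_j$ be the number of $i\le j$ in the same class of $\Pi$ as $j$, so that $\prod_jr_j=\Pi!$.

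\begin{lemma}\label{Gain}
Consider a maximal configuration in which $(B_j)$ and $(\mu_j)$ follow $\Pi$. Fix $j$, and suppose that $\alpha>1$, $L\ge\log2$ and $\mu_j(X+w)\le e^L/\alpha$ for every group element $w$. Then
\[
G_j\ge\log r_j-(r_j-1)\frac{2(D+L)}{\log\alpha}.
\]
\end{lemma}

\begin{proof}
Permuting the $b_i$ within a class gives an equivalent configuration with the same entropy. By uniqueness, the law is invariant under such permutations.

Let $T$ be the set of $i\le j$ in the class of $j$. Choose $J\in T$ uniformly and independently of $(x,b)$, and resample at $J$, obtaining $(x',c)$. The variable $v=(z,b_{j+1},\dots,b_h)$ does not change. Conditionally on $J=i$, the pair $(c,v)$ has the law of $(b_i,v)$ by Lemma~\ref{Stable}, and by symmetry this is the law of $(b_j,v)$. Hence
\[
H(b_j\mid v)=H(c\mid v)\ge H(c\mid x,b).
\]
Symmetry also gives $H(c,J\mid x,b)=\log r_j+H(b_j\mid y_j)$. Therefore
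\begin{equation}\label{guess}
G_j\ge\log r_j-H(J\mid x,b,c).
\end{equation}

Since $x+b_J-c=x'\in X$, the index $J$ belongs to the set
\[
R=\{i\in T:b_i\in X+c-x\},
\]
which is determined by $(x,b,c)$. Thus $H(J\mid x,b,c)\le\mathbb E\log|R|\le\mathbb E(|R|-1)$. It remains to show that, for distinct $i,i'\in T$,
\[
\theta:=\mathbb P(i\in R\mid J=i')\le\frac{2(D+L)}{\log\alpha}.
\]

This is trivial if $\log\alpha\le2L$, so assume otherwise. Conditionally on $J=i'$, the variable $c$ is generated from $(x,b_{i'})$. Hence $I(b_i;x,c)\le I(b_i;x,b_{i'})\le D$. Applying \eqref{Fano} with the set $X+c-x$ gives $\theta(\log\alpha-L)\le D+\log2$, and the bound on $\theta$ follows.
\end{proof}

\subsection{Choosing the configuration}

To use Lemma~\ref{Gain} we need a configuration with small deficit in which no $\mu_j$ puts much mass on a translate of $X$. We first choose $X$, using a weighted form of Petridis's lemma \cite{P12}.

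\begin{lemma}\label{Minimal}
Assume \eqref{hyp}, where $h=1$ is allowed. There is a non-empty $X\subseteq A$ such that, for every finite set $C$,
\[
\sum_j\frac{|X+B_j+C|}{\alpha_j}\le h|X+C|.
\]
\end{lemma}

\begin{proof}
Let $X$ minimise $|Z|^{-1}\sum_j|Z+B_j|/\alpha_j$ over non-empty $Z\subseteq A$. The minimum $\kappa$ is at most $h$. We build up $C$ one element at a time.

When $w$ is added to $C$, put $W=\{x\in X:x+w\in X+C\}$. Then $|X+C|$ increases by $|X|-|W|$. Since $W+B_j+w\subseteq X+B_j+C$, the size of $X+B_j+C$ increases by at most $|X+B_j|-|W+B_j|$. By minimality, the left side of the required inequality increases by at most $\kappa(|X|-|W|)$.
\end{proof}

From now on assume the hypotheses of Proposition~\ref{Key}. Let $X$ be as in Lemma~\ref{Minimal}, and put $g=\Pi!$ and $K_j=|X+B_j|/|X|$. Taking $C=\{0\}$ gives $\sum_jK_j/\alpha_j\le h$. By the arithmetic--geometric mean inequality, and by repeated use of the lemma,
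\begin{equation}\label{Kbounds}
K_j\le h\alpha_j,\qquad\prod_jK_j\le P,\qquad\Big|X+\sum_{i\ne j}B_i\Big|\le\frac{h^{h-1}P|X|}{\alpha_j}.
\end{equation}
We may assume that
\begin{equation}\label{large}
|S|\ge P|X|/g,
\end{equation}
since otherwise the proposition already holds.

Fix a representation of each element of $S$. Choose an element of $S$ uniformly, and permute its summands uniformly at random within each class. Call the resulting tuple $s=(s_1,\dots,s_h)$. The laws $\mu_j$ of the $s_j$ follow $\Pi$.

If $s_j\in X+w$, then $s_1+\dots+s_h\in w+X+\sum_{i\ne j}B_i$. So \eqref{Kbounds} and \eqref{large} give, for every $w$,
\begin{equation}\label{spread}
\mu_j(X+w)\le\eta_j:=\frac{h^{h-1}g}{\alpha_j}.
\end{equation}
Since $h^hg\le h^{2h}=e^L$, we have $\eta_j\le e^L/\alpha_j$ and $K_j\eta_j\le e^L$.

Let $x_0$ be uniform on $X$ and independent of $s$. In the configuration $(x_0,s)$, and so in every equivalent one,
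\begin{equation}\label{Hz}
H(x)=\log|X|,\qquad H(z)\ge\log|S|,\qquad H(y_j)\le\log(K_j|X|).
\end{equation}

\begin{lemma}\label{Deficit}
The deficit $D$ of the maximal configuration equivalent to $(x_0,s)$ satisfies $D+L\le\Delta$.
\end{lemma}

\begin{proof}
As $H(s)\ge\log|S|$, the deficit of $(x_0,s)$ is at most $\log(\prod_j|B_j|/|S|)$. This gives one of the two bounds. For the other, it suffices to find an equivalent configuration with deficit at most $(2^h-1)L$.

Resample $(x_0,s)$ at $1,2,\dots,h$ in turn. After step $j$ the configuration is
\[
(x_j,c_1,\dots,c_j,s_{j+1},\dots,s_h),\qquad\text{where}\quad y_j=x_{j-1}+s_j=x_j+c_j.
\]
Each $x_j$ is uniform on $X$, and $c_j$ has law $\mu_j$. Put $I_j=I(x_j;s)$, so that $I_0=0$. By \eqref{identity} and \eqref{Hz},
\begin{equation}\label{fresh}
H(c_j\mid y_j)=H(s_j\mid y_j)\ge H(s_j\mid x_{j-1})-\log K_j\ge H(\mu_j)-I_{j-1}-\log K_j.
\end{equation}

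Given $s$, the pairs $(x_{j-1},c_j)$ and $(x_j,c_j)$ determine each other. Expanding their conditional entropies gives
\[
H(x_{j-1}\mid s)+H(c_j\mid y_j)=H(x_j\mid s)+H(c_j\mid x_j,s).
\]
We always have $c_j\in X+s_j-x_j$. So \eqref{spread} and \eqref{Fano} with $\theta=1$ show that
\[
H(c_j\mid x_j,s)\le H(\mu_j)+\log\eta_j.
\]
Combining the last three displays,
\[
I_j\le2I_{j-1}+\log(K_j\eta_j)\le2I_{j-1}+L.
\]
Hence $I_j\le(2^j-1)L$.

Write $c=(c_1,\dots,c_h)$. The sum $z$ is a function of $(x_0,s)$, and $y_j$ is a function of $(x_0,s,c_1,\dots,c_{j-1})$. Therefore
\[
H(x_h,c)=H(z)+H(c\mid z)\ge\log|S|+H(c\mid x_0,s)=\log|S|+\sum_jH(c_j\mid y_j).
\]
By \eqref{fresh}, \eqref{Kbounds} and \eqref{large}, the deficit of $(x_h,c)$ is at most
\[
\log\frac{|X|\prod_jK_j}{|S|}+\sum_{j=0}^{h-1}I_j\le\log g+(2^h-1-h)L\le(2^h-1)L.\qedhere
\]
\end{proof}

\subsection{The factorial inequality}

\begin{proof}[Proof of Proposition~\ref{Key}]
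Take the maximal configuration equivalent to $(x_0,s)$. If $r_j\ge2$, then $\alpha_j\ge\alpha$, so Lemma~\ref{Gain} applies by \eqref{spread}. If $r_j=1$, we use $G_j\ge0$. Since $2\sum_j(r_j-1)\le h^2$, Lemma~\ref{Deficit} gives
\[
\sum_jG_j\ge\log\Pi!-\frac{h^2\Delta}{\log\alpha}.
\]
Substituting this in \eqref{core}, and using \eqref{Hz} and \eqref{Kbounds}, we obtain
\[
\log|S|\le\log|X|+\log P-\log\Pi!+\frac{h^2\Delta}{\log\alpha}.
\]
As $|X|\le|A|$, the proposition follows.
\end{proof}

\end{document}
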